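\documentclass[aps,prd,amsmath,amssymb,preprint]{revtex4}

\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Matter of every kind out of pure curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadhich and Maeda showed that vacuum Kaluza-Klein solutions of
Einstein-Gauss-Bonnet gravity can imitate a charged black hole and null dust,
and asked whether matter with non-zero trace can have the same origin. We prove
that, with their couplings and in every dimension $n\ge6$, all matter arises
from vacuum in the high-frequency limit. Any bounded region of any globally
hyperbolic, spatially orientable four-dimensional spacetime is a uniform limit
of smooth, exact vacuum solutions with bounded first derivatives. The motion of
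test particles and light converges as well. No symmetry, smallness or energy
condition is needed. The result is sharp, because nothing new is obtained if
the first derivatives also converge. As an example we give vacuum solutions,
defined for all positive times, that converge to the Einstein-de~Sitter dust
universe.
\end{abstract}

\maketitle

Einstein's equation can be read from either side. Given the matter it restricts
the geometry, and given a geometry it tells us what matter an observer would
infer. The second reading allows for the possibility that matter is only the
four-dimensional appearance of an empty spacetime. The test of any such
proposal is the range of matter for which it can account.

Dadhich and Maeda~\cite{dm} made a proposal of this kind in
Einstein-Gauss-Bonnet gravity. On the product of a four-dimensional spacetime
with a hyperbolic space, and for special couplings, the vacuum equations reduce
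to one scalar equation~\cite{md2006,md2007}. Its static solution resembles a
charged black hole far from the centre, and its Vaidya-like solution resembles
charged null dust. Both sources are trace free, and matter with non-zero trace
was left as an open problem in Refs.~\cite{dm,md2007}. Later work gave further
special solutions and studied their masses~\cite{molina,petrov}. Dehghani and
Assyyaee~\cite{da} found the same black hole in third-order Lovelock gravity
and noted that its effective stress tensor is not exactly trace free. In all
these examples the kind of matter is dictated by the ansatz and cannot be
prescribed.

There is a second, older way of obtaining matter from vacuum. A metric with
small and rapid oscillations is seen by a coarse observer as a smooth
background, whose Einstein tensor defines an effective stress
tensor~\cite{isaacson}. Burnett~\cite{burnett} formalized this with families of
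vacuum metrics $g_\ep$ for which $g_\ep-g=O(\ep)$ and $\partial g_\ep=O(1)$. In
general relativity the effective matter is again trace
free~\cite{burnett,gw}. Burnett conjectured that it is a gas of massless
particles; see Ref.~\cite{hl} for a proof in generalized wave coordinates and
Ref.~\cite{touati} for the realization of null dusts. Preston and
Morris~\cite{pm} obtained a non-zero trace of fixed sign in $R+R^2$ gravity.
They included fluctuating matter, let the coupling scale with the wavelength,
and assumed that suitable families of solutions exist.

We shall combine the two ideas and show that any matter can then be prescribed.
Our method, which is to add oscillations with a chosen average and then correct
by an elliptic equation, has a close Riemannian precedent. Building on
Refs.~\cite{lohkamp,art}, Wan~\cite{wan} proved that every metric with $R\ge0$
is a limit of scalar-flat metrics in Burnett's sense, and that $R=0$ is
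preserved when the first derivatives converge. Chen and Ma~\cite{cm} refined
this result. The use of loops with prescribed average comes from convex
integration~\cite{gromov}, and an elliptic equation was used to prescribe
Lorentzian scalar curvature in Ref.~\cite{nardmann}. These works concern the
scalar curvature, which is linear in second derivatives. Our equation is
quadratic in them, and no inequality survives in the limit.

The action in $n\ge6$ dimensions is
\begin{equation}
S_n=\frac1{2\kappa_n^2}\int d^nx\sqrt{-g}\,(R-2\Lambda+\alpha L_{GB}),\qquad
L_{GB}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma},
\end{equation}
with $\alpha>0$ and no matter term. Consider ${\cal M}^4\times{\cal H}^{n-4}$,
where the second factor has constant curvature $-1/r_0^2$ and may be compact,
and set
\begin{equation}\label{tune}
r_0^2=2\alpha(n-4)(n-5),\qquad
\alpha\Lambda=-\frac{n^2-5n-2}{8(n-4)(n-5)}.
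\end{equation}
By Theorem~3 and Eq.~(2.23) of Ref.~\cite{md2007}, the product solves all the
vacuum field equations if and only if the metric of ${\cal M}^4$ satisfies
\begin{equation}\label{basic}
L_{GB}+bR+c=0,
\end{equation}
where $b=2/[(n-4)\alpha]$ and $c=2(2n-11)/[(n-4)^2(n-5)\alpha^2]$. For $n=6$
this is the equation $R+\alpha L_{GB}+1/(2\alpha)=0$ of Ref.~\cite{dm}. From now
on all curvatures and Greek indices refer to ${\cal M}^4$. Our result is the
following.

\medskip
\noindent{\bf Theorem.} {\it Let $b>0$ and let $c$ be any constant.

(i) Let $\Sigma$ be an orientable three-manifold, and let
\begin{equation}\label{split}
g=-N(t,x)^2dt^2+\gamma_{ij}(t,x)\,dx^idx^j
\end{equation}
be any smooth Lorentzian metric on $(t_-,t_+)\times\Sigma$, with $N>0$. Let
$\Omega$ be a relatively compact domain with smooth boundary, and let $k\ge2$.
For every sufficiently small $\ep>0$ there is a smooth solution
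$g_\ep=-N^2dt^2+\gamma_\ep$ of Eq.~(\ref{basic}) on $\Omega$ such that, in a
fixed finite atlas,
\begin{equation}\label{bounds}
|\partial_t^{\,j}\partial_x^{\,l}(\gamma_\ep-\gamma)|\le C\ep^{1-j},
\qquad j+l\le k,
\end{equation}
with $C$ independent of $\ep$.

(ii) Suppose that smooth solutions of Eq.~(\ref{basic}) converge locally
uniformly to a smooth Lorentzian metric $g$, and that their first derivatives
converge in $L^3_{\rm loc}$. Then $g$ solves Eq.~(\ref{basic}).}
\medskip

Every globally hyperbolic spacetime has the form (\ref{split})~\cite{bs}, as
does anti-de~Sitter spacetime. Since no field equation is imposed on $g$, it can
be a solution of Einstein's equation with dust, a massive scalar field, a
neutron star or any other source. By Eq.~(\ref{bounds}) and interpolation,
$g_\ep\to g$ in every H\"older norm of exponent less than one. By (ii) this
cannot be improved to $C^1$, unless $g$ was a solution to begin with.

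We begin the proof by writing Eq.~(\ref{basic}) as a conservation law. For
$3\times3$ matrices put $A\cdot B=\tr AB$ and
$(A\times B)^i{}_j=\delta^{ikl}_{jmn}A^m{}_kB^n{}_l$, where $\delta$ is the
generalized Kronecker symbol. The product $(A\times B)\cdot C$ is totally
symmetric, the cofactor matrix is $\cof A=\frac12A\times A$, and
\[
\delta\det A=\cof A\cdot\delta A,\qquad \delta\cof A=A\times\delta A .
\]
For a metric of the form (\ref{split}) let
$K=\gamma^{-1}\partial_t\gamma/(2N)$. Let $D$, $\bar R$ and $\bar G$ be the
connection, scalar curvature and Einstein tensor of $\gamma$, and let $D^2N$ be
the matrix $D^iD_jN$. With the index $0$ denoting the unit normal, the Gauss and
Ricci equations read
\begin{align}
S^i{}_j&\equiv\tfrac14\delta^{ikl}_{jmn}R^{mn}{}_{kl}=(\cof K-\bar G)^i{}_j,
\nonumber\\
E^i{}_j&\equiv R^{0i}{}_{0j}=(N^{-1}\partial_tK+K^2-N^{-1}D^2N)^i{}_j .
\label{SE}
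\end{align}
The Codazzi equation gives the remaining components as $\pm2D_{[k}K_{l]j}$.
Expanding $L_{GB}=\frac14\delta^{\mu\nu\rho\sigma}_{\mu'\nu'\rho'\sigma'}
R^{\mu'\nu'}{}_{\mu\nu}R^{\rho'\sigma'}{}_{\rho\sigma}$, we get
\begin{equation}\label{LR}
R=2\tr(S+E),\qquad L_{GB}=8(S\cdot E+{\cal K}),\qquad
{\cal K}\equiv\delta^{ikl}_{jmn}\,D_iK^m{}_k\,D^jK^n{}_l .
\end{equation}
Write ${\cal J}=\delta^{ikl}_{jmn}K^m{}_kD_iD^j(NK^n{}_l)$. We have the three
identities
\begin{align}
\partial_t(\sqrt\gamma\det K)&=\sqrt\gamma\,\cof K\cdot(\partial_tK+NK^2),
\nonumber\\
\partial_t(\sqrt\gamma\,\bar G\cdot K)&=\sqrt\gamma\,
[\bar G\cdot(\partial_tK+NK^2)+{\cal J}],\label{ids}\\
{\cal J}+N{\cal K}&=D_iD_j[N(\cof K)^{ij}]+\cof K\cdot D^2N .\nonumber
\end{align}
The first uses $\partial_t\sqrt\gamma=N\sqrt\gamma\tr K$ and
$K\cof K=(\det K)I$. The second uses the three-dimensional variation formula
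\[
\delta\bar G^i{}_j=\tfrac12\delta^{ikl}_{jmn}D_kD^mh^n{}_l
-\tfrac12(\bar G\tr h-\bar Gh)^i{}_j
\]
with $h=\delta\gamma=2NK$. The third is the Leibniz rule. Substituting
Eqs.~(\ref{SE}) and (\ref{ids}) in Eq.~(\ref{LR}), we find
\begin{align*}
N\sqrt\gamma\,L_{GB}&=8\,\partial_t[\sqrt\gamma(\det K-\bar G\cdot K)]
+8\sqrt\gamma\,\{D_iD_j[N(\cof K)^{ij}]+\bar G\cdot D^2N\},\\
N\sqrt\gamma\,R&=2\,\partial_t(\sqrt\gamma\tr K)
+\sqrt\gamma\,(N\bar R-2N\tr\cof K-2\tr D^2N).
\end{align*}
It follows that
\begin{gather}
{\cal E}\equiv\sqrt{-g}\,(L_{GB}+bR+c)=\partial_t{\cal W}+{\cal V},
\label{law}\\
{\cal W}=8\sqrt\gamma\,(\det K+F\cdot K),\qquad
{\cal V}=\sqrt\gamma\,({\cal D}[\cof K]+{\cal U}),\nonumber
\end{gather}
where
\begin{gather*}
F=\tfrac b4I-\bar G,\qquad {\cal D}[B]=8D_iD_j(NB^{ij})-2bN\tr B,\\
{\cal U}=8\bar G\cdot D^2N+b(N\bar R-2\tr D^2N)+cN
\end{gather*}
contain no time derivatives.

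The quantity ${\cal W}$ is the familiar boundary term of the Gauss-Bonnet
action~\cite{myers}. Equation~(\ref{law}) allows $K$ to move arbitrarily fast
along a level set of ${\cal W}$. A similar freedom underlies the vacuum thin
shells of Gravanis and Willison~\cite{shells}. We shall let $K$ run rapidly
round a loop in such a level set, centred on the extrinsic curvature of the
metric to be approximated.

To construct the loop, let $\av{\cdot}$ denote the average over a
$2\pi$-periodic variable $\theta$, and put
\begin{equation}\label{model}
Q(\theta)=e^{\theta J},\qquad
J=\frac1{\sqrt3}\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\qquad
Y(\theta)=Q\,\diag(1,-1,0)\,Q^T .
\end{equation}
The rotation $Q$ has axis ${\bf1}=(1,1,1)^T$. For a diagonal matrix $B$, the
average $\av{QBQ^T}$ commutes with these rotations and has the component
$\frac13\tr B$ along the axis. It therefore equals $\frac13(\tr B)I$. With the
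projector $\Pi=Q\diag(0,0,1)Q^T$ we then have
\[
\det Y=0,\qquad\cof Y=-\Pi,\qquad\av Y=0,\qquad\av{\cof Y}=-\tfrac13I .
\]
We shall also need $Y'=dY/d\theta$ and its square $P=(Y')^2$. These are
\[
Q^TY'Q=\frac1{\sqrt3}\begin{pmatrix}0&-2&1\\-2&0&1\\1&1&0\end{pmatrix},\qquad
Q^TPQ=\frac13\begin{pmatrix}5&1&-2\\1&5&-2\\-2&-2&2\end{pmatrix},
\]
and direct multiplication gives
\begin{equation}\label{signs}
Y'\times P=\frac4{3\sqrt3}\,I,\qquad \cof Y\cdot P=-\frac23 .
\end{equation}
The loop $Y$ can be deformed onto nearby level sets without changing its two
averages.

\medskip
\noindent{\bf Lemma.} {\it Let $p=(\kappa,\Phi,\upsilon)$ consist of two
symmetric matrices and a number. For $p$ near zero there is a loop
$\hat X(\theta;p)$ of symmetric matrices, smooth in $(\theta,p)$, with
$\hat X(\theta;0)=Y(\theta)$ and
\begin{equation}\label{loop}
\det(\kappa+\hat X)+\Phi\cdot(\kappa+\hat X)=\upsilon,\qquad
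\av{\hat X}=0,\qquad\av{\cof\hat X}=-\tfrac13I .
\end{equation}
Moreover, for every smooth periodic function $\psi(\theta)$ there is a smooth
loop $\Xi$ of symmetric matrices with
\begin{equation}\label{linloop}
[\cof(\kappa+\hat X)+\Phi]\cdot\Xi=\psi,\qquad\av\Xi=0,\qquad
\av{\hat X\times\Xi}=0 .
\end{equation}
It depends smoothly on $p$ and on any parameters in $\psi$.}
\medskip

To see this, suppose first that $U$ and $V$ are constant symmetric matrices such
that $U+Y\times V$ is a multiple of $\Pi$ for every $\theta$. In terms of
$\tilde U=Q^TUQ$ and $\tilde V=Q^TVQ$ this implies
\begin{equation}\label{coker}
\tilde U_{12}=0,\qquad\tilde U_{11}+\tilde U_{22}=0,\qquad
\tilde U_{13}+\tilde V_{13}=0,\qquad\tilde U_{11}-\tilde V_{33}=0 .
\end{equation}
Let ${\bf f}=(1,e^{2\pi i/3},e^{4\pi i/3})^T$, so that $J{\bf f}=i{\bf f}$. The
constant Fourier mode of $\tilde U$ is a combination of $I$ and
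${\bf1}{\bf1}^T$. Its other modes are multiples of
${\bf1}{\bf f}^T+{\bf f}{\bf1}^T$, of ${\bf f}{\bf f}^T$ and of their complex
conjugates. Apart from $I$, none of these matrices has a zero off the diagonal.
Hence an off-diagonal entry of $\tilde U$ vanishes identically only if $U$ is a
multiple of $I$. The first two of Eqs.~(\ref{coker}) thus give $U=0$, and in the
same way the last two give $V=0$.

Now let ${\cal X}$ be the space of loops
$\xi=U+Y\times V-[(U+Y\times V)\cdot\Pi]\,\Pi$. They satisfy $\xi\cdot\Pi=0$ and
\[
U\cdot\av\xi+V\cdot\av{Y\times\xi}=\av{\xi\cdot\xi},
\]
which we have just shown to be positive unless $U=V=0$. So ${\cal X}$ has
dimension twelve, and $\xi\mapsto(\av\xi,\av{Y\times\xi})$ maps it bijectively
onto the pairs of symmetric matrices. We look for
$\hat X=Y+\xi+\zeta(\theta)\Pi$ with $\xi\in{\cal X}$. Since $\Pi$ has rank one,
the first of Eqs.~(\ref{loop}) is affine in $\zeta$, with coefficient close to
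$\cof Y\cdot\Pi=-1$. It determines $\zeta$ as a smooth function of
$(\theta,\xi,p)$. At $\xi=p=0$ both $\zeta$ and $\partial\zeta/\partial\xi$
vanish, because $\cof Y\cdot\xi=0$. The two averages in Eq.~(\ref{loop}) are
then twelve equations for $\xi$, whose Jacobian at the origin is the bijection
just found. The implicit function theorem solves them. For Eq.~(\ref{linloop})
we put $\Xi=\xi+\zeta\Pi$ and eliminate $\zeta$ in the same way. What remains is
a linear system for $\xi$ whose matrix is the same Jacobian, now evaluated at
$p$. It is invertible for small $p$, which proves the lemma.

We next solve Eq.~(\ref{basic}) to any order in $\ep$. We work on a compact
cylinder $[t_1,t_2]\times\Sigma'$ that contains the closure of $\Omega$ in its
interior. An orientable three-manifold is parallelizable, so there is a smooth
$\gamma$-orthonormal frame. We use it to identify symmetric matrices with
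spatial tensors. A subscript $g$ marks quantities built from the given metric.
For a large constant $a$, define $w(t,x)$ by
\begin{equation}\label{weq}
8\,\partial_t(\sqrt\gamma\,w)=-\sqrt\gamma\,
\bigl({\cal D}_g[\cof K_g-\tfrac13a^2I]+{\cal U}_g\bigr),\qquad w(t_1,x)=0 .
\end{equation}
Then $w=O(a^2)$, so $p=(K_g/a,\,F_g/a^2,\,w/a^3)$ is $O(1/a)$ uniformly on the
cylinder. For large $a$ we may therefore define
\begin{equation}\label{X0}
X_0(\theta,t,x)=a\hat X(\theta;p)=a\,[\,Y(\theta)+O(1/a)\,],
\end{equation}
where the estimate also holds after differentiation in $\theta$. The amplitude
$a$ will be fixed below, independently of $\ep$.

Let $\partial_\theta^{-1}$ denote the primitive with zero average. We take the
metric $\tilde g=-N^2dt^2+\tilde\gamma$ with
\begin{equation}\label{ansatz}
\tilde\gamma=\gamma+2\ep N\,\partial_\theta^{-1}X\big|_{\theta=t/\ep},\qquad
X=X_0+\ep X_1+\dots+\ep^\ell X_\ell,\qquad\av{X_j}=0 .
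\end{equation}
Its extrinsic curvature is $K_g+X+O(\ep)$. Spatial derivatives do not act on
$\theta$, so ${\cal W}$ and ${\cal V}$ are smooth functions of
$(\theta,t,x,\ep)$ down to $\ep=0$. Denote their Taylor coefficients in $\ep$ by
${\cal W}_j$ and ${\cal V}_j$. The time derivative in Eq.~(\ref{law}) becomes
$\ep^{-1}\partial_\theta+\partial_t$, and we must solve
\begin{equation}\label{hier}
\partial_\theta{\cal W}_0=0,\qquad
\partial_\theta{\cal W}_{j+1}=-(\partial_t{\cal W}_j+{\cal V}_j)\quad(j\ge0).
\end{equation}
Equation~(\ref{loop}) gives ${\cal W}_0=8\sqrt\gamma\,w$, which is independent
of $\theta$. It also gives $\av{\cof(K_g+X_0)}=\cof K_g-\frac13a^2I$, so
Eq.~(\ref{weq}) says that $\av{\partial_t{\cal W}_0+{\cal V}_0}=0$. For $j\ge1$
we have
\begin{align*}
{\cal W}_j&=8\sqrt\gamma\,[\cof(K_g+X_0)+F_g]\cdot X_j+\cdots,\\
{\cal V}_j&=\sqrt\gamma\,{\cal D}_g[(K_g+X_0)\times X_j]+\cdots,
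\end{align*}
where the dots depend only on $X_0,\dots,X_{j-1}$.

Suppose that these loops have been chosen so that
$\av{\partial_t{\cal W}_{j-1}+{\cal V}_{j-1}}=0$. Then Eq.~(\ref{hier}) can be
integrated in $\theta$, and it prescribes ${\cal W}_j-\av{{\cal W}_j}$. We
impose $\av{X_j}=\av{X_0\times X_j}=0$, which makes $\av{{\cal V}_j}$
independent of $X_j$. We can then prescribe $\av{{\cal W}_j}$ by integrating
$\partial_t\av{{\cal W}_j}=-\av{{\cal V}_j}$ from $t_1$. The resulting
conditions on $X_j$ are of the form (\ref{linloop}), so the lemma supplies a
smooth $X_j$ and the induction continues. After $\ell$ steps,
${\cal E}[\tilde g]$ is $\ep^\ell$ times a smooth function of
$(t/\ep,t,x,\ep)$, periodic in its first argument. If $\|\cdot\|_s$ denotes the
norm of the Sobolev space $H^s(\Omega)$, then
\begin{equation}\label{res}
\varrho\equiv{\cal E}[\tilde g]/\sqrt{-\tilde g}\quad\text{satisfies}\quad
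\|\varrho\|_s\le C\ep^{\ell-s}.
\end{equation}

It remains to remove this error. Under a variation $\delta g=h$, the Bianchi
identity and the vanishing of the Gauss-Bonnet field tensor in four dimensions
give
\begin{gather}
\delta{\cal E}=-\sqrt{-g}\,(\nabla_\mu\nabla_\nu A^{\mu\nu}+z),\label{var}\\
A^\mu{}_{\mu'}=\bigl(\delta^{\mu\nu\rho\sigma}_{\mu'\nu'\rho'\sigma'}
R^{\rho'\sigma'}{}_{\rho\sigma}+b\,\delta^{\mu\nu}_{\mu'\nu'}\bigr)
h^{\nu'}{}_\nu,\qquad
z=(bG^{\mu\nu}-\tfrac c2g^{\mu\nu})h_{\mu\nu}.\nonumber
\end{gather}
For a purely spatial $h$ we use $G^i{}_j=-(S+I\times E)^i{}_j$ and obtain
\begin{gather*}
A^{00}=-(4S+bI)\cdot h,\qquad A^i{}_j=[(4E+bI)\times h]^i{}_j,\\
z=-b\tr(E\times h)-bS\cdot h-\tfrac c2\tr h .
\end{gather*}
The components $A^{0i}$ involve only the Codazzi part of the curvature.

We now evaluate $A$ and $z$ on the metric $\tilde g$, with $h=P(t/\ep)$. By
Eqs.~(\ref{SE}) and (\ref{X0}),
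\[
S=a^2[\cof Y+O(1/a)]+O(\ep),\qquad E=\frac a{\ep N}\,[Y'+O(1/a)]+O(1),
\]
and the Codazzi part is $O(1)$. Here the terms $O(1/a)$ are independent of $\ep$
and $\ell$, while the other remainders refer to $\ep\to0$ at fixed $a$ and
$\ell$. Equation~(\ref{signs}) gives
\begin{align}
A^{00}&=a^2\bigl[\tfrac83+O(1/a)\bigr]+O(\ep),&
A^{ij}&=\frac{4a}{\ep N}\Bigl[\frac4{3\sqrt3}\,\delta^{ij}+O(1/a)\Bigr]+O(1),
\nonumber\\
A^{0i}&=O(1),&
z&=-\frac{ab}{\ep N}\Bigl[\frac4{\sqrt3}+O(1/a)\Bigr]+O(1).\label{ell}
\end{align}
We fix $a$ large once and for all. For small $\ep$ the matrix $A^{\mu\nu}$ is
then positive definite, with a lower bound independent of $\ep$. Also $z\le-1$,
because $b>0$. Thus the oscillations make the linearized equation elliptic in
all four variables, although the metric is Lorentzian.

We seek the exact solution in the form $\gamma_\ep=\tilde\gamma+uP$, with a
function $u$ that vanishes on $\partial\Omega$. Equation~(\ref{basic}) becomes
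\begin{equation}\label{fix}
{\cal L}u=\varrho+{\cal N}(u),\qquad
{\cal L}u\equiv\nabla_\mu\nabla_\nu(uA^{\mu\nu})+zu,
\end{equation}
where ${\cal N}$ is the nonlinear remainder. With respect to the volume element
of $\tilde g$, the adjoint of ${\cal L}$ is
${\cal L}^*v=A^{\mu\nu}\nabla_\mu\nabla_\nu v+zv$. Evaluating it at a positive
maximum or a negative minimum of $v$ shows that
$\sup|v|\le\sup|{\cal L}^*v|$ whenever $v$ vanishes on the boundary. By the
Fredholm alternative, the Dirichlet problems for ${\cal L}^*$ and ${\cal L}$ are
both uniquely solvable. If ${\cal L}^*v=\phi$ with zero boundary values, then
\[
\Bigl|\int u\phi\Bigr|=\Bigl|\int v\,{\cal L}u\Bigr|
\le\sup|\phi|\int|{\cal L}u| .
\]
As $\phi$ is arbitrary, $\|u\|_{L^1}\le C\|{\cal L}u\|_{L^1}$ uniformly in
$\ep$.

Take $s=k+1\ge3$. The regularity estimate for the Dirichlet problem
(Ref.~\cite{evans}, Sec.~6.3) bounds $\|u\|_{s+2}$ by a constant times
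$\|{\cal L}u\|_s+\|u\|_0$. That constant is obtained from the energy identity,
finitely many tangential differentiations in a fixed atlas, and the equation
itself for the normal derivatives. It is therefore polynomial in the inverse
ellipticity constant and in finitely many $C^r$ norms of the coefficients. Each
coefficient of ${\cal L}$ is $\ep^{-3}$ times a smooth function of
$(t/\ep,t,x,\ep)$, periodic in its first argument. Hence the constant is at most
$C\ep^{-M/2}$, where $M$ depends on $s$ but not on $\ell$. We remove the term
$\|u\|_0$ by means of
\[
\|u\|_0^2\le\|u\|_{L^1}\sup|u|\le C\|{\cal L}u\|_s\|u\|_{s+2},
\]
and arrive at
\begin{equation}\label{inv}
\|u\|_{s+2}\le C\ep^{-M}\|{\cal L}u\|_s .
\end{equation}
The density ${\cal E}$ is a polynomial in the first and second derivatives of
the metric, with coefficients smooth in the metric, and $H^s(\Omega)$ is an
algebra. After an increase of $M$, still independent of $\ell$, Taylor's formula
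gives
\begin{equation}\label{quad}
\|{\cal N}(u)-{\cal N}(u')\|_s\le
C\ep^{-M}(\|u\|_{s+2}+\|u'\|_{s+2})\,\|u-u'\|_{s+2}
\end{equation}
for $\|u\|_{s+2},\|u'\|_{s+2}\le\ep^M$. The constants $C$ may depend on $\ell$.

Choose $\ell>s+3M$. For small $\ep$, Eqs.~(\ref{res}), (\ref{inv}) and
(\ref{quad}) show that $u\mapsto{\cal L}^{-1}[\varrho+{\cal N}(u)]$ maps a ball
of radius $O(\ep^{\ell-s-M})$ in $H^{s+2}$ into itself, with Lipschitz constant
$O(\ep^{\ell-s-3M})$. It has a fixed point, which solves Eq.~(\ref{fix}). Since
$H^{s+2}(\Omega)\subset C^{k,1/2}(\bar\Omega)$, we can make $uP$ smaller in
$C^k$ than any given power of $\ep$ by taking $\ell$ large. The equation for $u$
is then still elliptic at the solution. A $C^{2,1/2}$ solution of a smooth
elliptic equation is smooth in the interior~\cite{gt}, so $\gamma_\ep$ is
smooth. The bounds (\ref{bounds}) hold for $\tilde\gamma$ by
Eq.~(\ref{ansatz}), and hence for $\gamma_\ep$. This proves part (i).

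For part (ii), let $g+h$ be one of the approximating solutions, and let $\phi$
be a test function supported in a coordinate chart. We apply Eq.~(\ref{var})
along $g_\tau=g+\tau h$ and integrate by parts twice. Since ${\cal E}[g+h]=0$,
this gives
\begin{equation}\label{homot}
\int\phi\,{\cal E}[g]\,d^4x=\int_0^1d\tau\int\sqrt{-g_\tau}\,
(A^{\mu\nu}\nabla_\mu\nabla_\nu\phi+z\phi)\,d^4x ,
\end{equation}
with $A$, $z$ and $\nabla$ evaluated at $g_\tau$. Second derivatives of $h$
enter linearly, through the curvature. Their coefficients are smooth functions
of $(x,\tau,h)$, except where the curvature multiplies the Christoffel symbol in
$\nabla_\mu\nabla_\nu\phi$. The exceptional terms are smooth functions of
$(x,\tau,h)$ times
\[
[\mu\nu\rho\sigma][\mu'\nu'\rho'\sigma']\,
(\partial_\mu h_{\lambda\mu'}+\partial_{\mu'}h_{\lambda\mu}
-\partial_\lambda h_{\mu\mu'})\,\partial_\rho\partial_{\rho'}h_{\sigma\sigma'},
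\]
where the square brackets are permutation symbols and $\lambda,\nu,\nu'$ are
free. By antisymmetry, the first two terms are total derivatives in $x^\rho$ and
$x^{\rho'}$ respectively. The third is a sum of terms
$B(\partial_\lambda h,\partial_\rho\partial_{\rho'}h)$, where $B$ is a constant
bilinear form. This form is symmetric, because exchanging its arguments reverses
the sign of both permutation symbols. Consequently
\[
2B(\partial_\lambda h,\partial_\rho\partial_{\rho'}h)
=\partial_\rho B(\partial_\lambda h,\partial_{\rho'}h)
+\partial_{\rho'}B(\partial_\lambda h,\partial_\rho h)
-\partial_\lambda B(\partial_\rho h,\partial_{\rho'}h)
\]
is a total derivative too. One more integration by parts therefore turns the
integrand of Eq.~(\ref{homot}) into a polynomial of degree at most three in
$\partial h$, with coefficients smooth in $(x,\tau,h)$, which vanishes when
$h=\partial h=0$. It is bounded by $C(|h|+|\partial h|+|\partial h|^3)$, whose
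integral tends to zero. Hence ${\cal E}[g]=0$, and the proof of the theorem is
complete.

The mechanism can be seen explicitly for the simplest matter with non-zero
trace. The Einstein-de~Sitter dust universe, $g=-dt^2+t^{4/3}d{\bf x}^2$, is not
a solution, since for it $L_{GB}+bR+c=-64/(27t^4)+4b/(3t^2)+c$. For a constant
$\lambda>0$ put
\begin{equation}\label{bw}
\beta=\frac c{2b}+\frac2{t^2}-\lambda\Bigl(t^2+\frac1{t^2}\Bigr),\qquad
w=-\frac{b\lambda}4\Bigl(\frac{t^3}5+\frac1t\Bigr),
\end{equation}
and let $k_1,k_2,k_3$ be the roots of $y^3-(2/t)y^2+\beta y-w$. If $y$ is
measured in units of $[\lambda(t^2+t^{-2})]^{1/2}$, this cubic tends to $y^3-y$
as $\lambda\to\infty$, uniformly in $t>0$. For a fixed large $\lambda$ the roots
are thus real, distinct and smooth for all $t>0$. Define a matrix ${\bf e}(t)$
and a metric by
\begin{equation}\label{dust}
\frac{d{\bf e}}{dt}=Q(t/\ep)\diag(k_1,k_2,k_3)\,Q(t/\ep)^T\,{\bf e},\qquad
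{\bf e}(1)=I,\qquad g_\ep=-dt^2+|{\bf e}\,d{\bf x}|^2 .
\end{equation}
The extrinsic curvature has eigenvalues $k_i$, so $\tr K=2/t$,
$\tr\cof K=\beta$, $\det K=w$ and $\sqrt{\gamma_\ep}=t^2$. The slices are flat,
and Eq.~(\ref{law}) reduces to
\[
{\cal E}=8\frac d{dt}(t^2w)+4b+t^2(c-2b\beta),
\]
which vanishes by Eq.~(\ref{bw}). So $g_\ep$ gives an exact vacuum solution for
every $\ep>0$ and all $t>0$, whose volume grows exactly as in a dust universe.
The coefficient matrix in Eq.~(\ref{dust}) has average $\frac2{3t}I$.
Integrating its oscillating part by parts gives ${\bf e}=t^{2/3}I+O(\ep)$ on
compact time intervals. The vacuum solutions therefore converge to the dust
universe.

One may ask in what sense an observer in $g_\ep$ finds matter. The curvature of
$g_\ep$ oscillates with amplitude $1/\ep$ and does not converge. As in the work
of Isaacson and Burnett, the effective stress tensor is the one read from the
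Einstein tensor of the limit. It is also the one revealed by free fall. With $t$
as parameter, the geodesics of a particle of mass $m\ge0$ are generated by the
Hamiltonian $N(m^2+\gamma_\ep^{ij}p_ip_j)^{1/2}$. Hamilton's equations contain
no time derivative of the metric, and by Eq.~(\ref{bounds}) their right-hand
sides differ from those of $g$ by $O(\ep)$. By Gr\"onwall's inequality,
positions, momenta and proper times differ by $O(\ep)$ along any compact causal
geodesic segment in $\Omega$. Orbits, light bending and redshifts in the empty
higher-dimensional spacetime thus agree, to any desired accuracy, with those
produced by the chosen matter.

The restriction to trace-free matter is therefore lifted, and at the couplings
(\ref{tune}) the analogue of Burnett's conjecture fails completely: the
effective matter need not be massless, and need not obey any energy condition.
The construction does rely on these special couplings, and for a general target
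it gives solutions on bounded regions only. It also shows that the scalar
equation (\ref{basic}) expresses no preference for one kind of matter over
another. A theory of the origin of matter along these lines will need a further
principle that selects the matter we actually observe.

\end{document}
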